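\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{mainthm}{Theorem \ref{T:main}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\numberwithin{equation}{section}

\newcommand{\tp}{\operatorname{tp}}

\title[Definably compact groups and birational group laws]{Definably compact semialgebraic groups and birational group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barriga: a definably compact definably connected group $G$ definable in a sufficiently saturated real closed field $R$ is locally isomorphic, on a definable set containing $G^{00}$, to the group of $R$-points of an algebraic group. Starting from a generic type of $G^{00}$, we construct a birational group law by elementary field theory and apply Weil's theorem to it. The proof uses neither the group configuration theorem nor the local theorem of Hrushovski and Pillay, and it needs no Fubini theorem, compact domination, or stabilizer theorem.
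\end{abstract}

\maketitle

\section{Introduction}

The multiplication of a group definable in a real closed field $R$ is given by algebraic functions, whereas that of an algebraic group is given by rational functions. Hrushovski and Pillay showed that the difference disappears near the identity.

\begin{fact}[\cite{HP1,HP2}]\label{F:HP}
Every definably connected group definable in $R$ is definably locally isomorphic to $H(R)$ for some connected $R$-algebraic group $H$.
\end{fact}

When $R$ is not archimedean, the domain of such a local isomorphism may be so small that finitely many of its translates never cover the group; think of an arc of infinitesimal length in $\mathrm{SO}_2(R)$. Barriga \cite[Thm.~5.1]{Bar} proved that for definably compact groups the domain can be chosen large, and she used this to describe their o-minimal universal covers in the abelian case \cite{Bar2}.

Our conventions are as follows. The real closed field $R$ is $\kappa$-saturated for a large cardinal $\kappa$, and \emph{small} means of size less than $\kappa$. A \emph{type-definable} set is the intersection of a small family of definable sets, and $G^{00}$ is the least type-definable subgroup of small index in $G$. The purpose of this paper is to give a simpler proof of Barriga's theorem.

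\begin{mainthm}
Suppose that $G$ is a group definable in $R$ which is definably compact and definably connected. Then one can find
\begin{enumerate}[(i)]
\item a connected $R$-algebraic group $H$ with $\dim G=\dim H(R)=\dim H$,
\item a definable open set $X$ with $G^{00}\subseteq X\subseteq G$,
\item a definable homeomorphism $\phi$ from $X$ onto an open subset of $H(R)$ such that both $\phi$ and $\phi^{-1}$ are local homomorphisms.
\end{enumerate}
\end{mainthm}

We know of two earlier routes to this result. Barriga goes through the group configuration argument of \cite[Prop.~3.1]{HP1}, keeping certain points generic in the group sense at each change of base. She then uses a Fubini theorem for Keisler measures and compact domination to find a generic rectangle on which the two group laws agree. Montenegro, Onshuus and Simon \cite[Thm.~2.19]{MOS} work in a much larger class of fields and obtain a homomorphism with finite kernel from a large type-definable subgroup to an algebraic group. They too adapt the proof of \cite[Prop.~3.1]{HP1}, and then apply a version of Hrushovski's stabilizer theorem proved for the purpose. In both arguments $H$ comes from a group configuration, and a second substantial tool is needed to compare it with $G$.

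We avoid both stages. Let $x,y,z$ be successive realizations of a generic type of $G^{00}$. We replace $xyz$ by an interalgebraic tuple $f(xyz)$ which is a rational expression in functions of $y$ and functions of $(x,z)$. Let $E_y$ be the least field of functions of the \emph{middle} factor $y$ needed for such an expression. The three bracketings
\[
x\cdot a\cdot(bz)=(xa)\cdot b\cdot z=x\cdot(ab)\cdot z
\]
then give $E_{ab}\subseteq E_aE_b$. This is a rational group law, so Weil's theorem provides $H$ together with a generically multiplicative injection into $H(R)$, and the latter extends directly to $G^{00}$. Apart from basic o-minimality and field theory we quote two results: the existence of a suitable generic type (Fact~\ref{F:type}) and Weil's theorem (Fact~\ref{F:Weil}). Both also underlie the proof in \cite{Bar}.

Several of the ingredients are old. The passage to the coefficients of a minimal polynomial in Claim~\ref{C:minpoly} is the device by which algebraic closure is replaced by definable closure in the group configuration; see \cite[Lemma~3.2]{HP1}. It goes back to Schwarz's work on addition theorems, and Baro, de Vicente and Otero \cite{BdVO} use it to pass from an algebraic to a rational addition theorem on $(\mathbb C^n,+)$. Section~\ref{S:law} can be read as a noncommutative counterpart of their result. The field $E_y$ is a field of definition in Weil's sense, that is, a canonical base, and it plays the role of the space of matrix coefficients of a representative function. Extending a generic homomorphism as in Claim~\ref{C:hom} is standard for stable groups; see \cite[\S3]{HR} for definable types. What we have not seen elsewhere is the use of the middle factor along a Morley sequence (Claim~\ref{C:rational}), which is what makes the group configuration unnecessary.

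\subsection{The structure of the paper}
Section~\ref{S:prelim} states the results we quote and proves a lemma on fields. In Section~\ref{S:Morley} we fix a base field and record the properties of Morley sequences in $G^{00}$. The algebraic group is constructed in Section~\ref{S:law}, and Theorem~\ref{T:main} is deduced in Section~\ref{S:main}.

\begin{notation*}
Tuples are finite, and a tuple lies in a field if all its coordinates do. The compositum of subfields $A,B$ of $R$ is written $AB$. For elements $a,b$ of a group, $ab$ always denotes the product and $(a,b)$ the pair.
\end{notation*}

\section{Preliminaries}\label{S:prelim}

Our references are \cite{vdD} for o-minimality and \cite{Lang} for fields.

\subsection{Dimension, topology and local homomorphisms}

Let $k$ be a small subfield of $R$ and $a$ a tuple from $R$. We write $\dim(a/k)$ for the transcendence degree of $k(a)$ over $k$. The dimension of a $k$-definable set is the maximum of $\dim(a/k)$ over its points, and the points attaining it are \emph{generic} over $k$. The definable closure of $k(a)$ is its relative algebraic closure in $R$, which is a real closed field.

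Every definable group is a definable manifold and a topological group \cite{Pi}, and topological terms refer to this structure. For an algebraic group $H$ over $k$, the group $H(R)$ is $k$-definable, its topology is the Euclidean one, and $\dim H(R)\le\dim H$. Cell decomposition gives the following.

\begin{fact}\label{F:cont}
Let $k$ be real closed, let $G_1,G_2$ be $k$-definable groups, and let $a$ be generic in $G_1$ over $k$. Every $k$-definable subset of $G_1$ containing $a$ is a neighborhood of $a$, and every $k$-definable map from such a set to $G_2$ is continuous on a neighborhood of $a$.
\end{fact}

\begin{dfn}
A map $\phi$ from a neighborhood $X$ of the identity of a topological group to another group is a \emph{local homomorphism} if $\phi(xy)=\phi(x)\phi(y)$ whenever $x$, $y$ and $xy$ all lie in $X$.
\end{dfn}

\subsection{Generic types}

A definable subset of a definable group $G$ is \emph{generic} if finitely many of its left translates cover $G$. Such a set has dimension $\dim G$.

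\begin{fact}[{\cite[Thm.~8.1, Prop.~4.2, Cor.~4.3]{HPP}}]\label{F:type}
Let $G$ be a definably compact definably connected definable group. There is a complete type $p$ over $R$, concentrated on $G^{00}$, such that
\begin{enumerate}[(i)]
\item every definable subset of $G$ belonging to $p$ is generic,
\item $p$ is finitely satisfiable in a small subfield of $R$,
\item $gp=p$ for every $g\in G^{00}$.
\end{enumerate}
\end{fact}

The cited results say that types satisfying (i) exist and that all of them satisfy (ii) and (iii). Such a type lies in a coset of $G^{00}$, so one of its translates is concentrated on $G^{00}$. Fact~\ref{F:type} holds in every o-minimal expansion of a real closed field and says nothing about algebraicity.

\subsection{Birational group laws}

\begin{fact}[Weil \cite{We}]\label{F:Weil}
Let $V$ be a geometrically irreducible variety over a field $k$ of characteristic zero, and let $m\colon V\times V\dashrightarrow V$ be a rational map over $k$. Assume that for a generic point $(v_1,v_2,v_3)$ of $V^3$ over $k$,
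\begin{enumerate}[(i)]
\item $k(v_1,v_2)=k(v_1,m(v_1,v_2))=k(m(v_1,v_2),v_2)$,
\item $m(m(v_1,v_2),v_3)=m(v_1,m(v_2,v_3))$.
\end{enumerate}
Then there are a connected algebraic group $H$ and a birational map $\iota\colon V\dashrightarrow H$, both over $k$, such that $\iota(m(v_1,v_2))=\iota(v_1)\iota(v_2)$.
\end{fact}

\subsection{Linear disjointness}

\begin{fact}[{\cite[Ch.~VIII, \S\S3--4]{Lang}}]\label{F:ld}
Let $A,B$ be subfields of $R$ containing a field $K$.
\begin{enumerate}[(i)]
\item If $K$ is real closed, then $A$ is a regular extension of $K$. If moreover $A$ and $B$ are algebraically independent over $K$, they are linearly disjoint over $K$.
\item If $A$ and $B$ are linearly disjoint over $K$, and $K\subseteq A_0\subseteq A$ and $K\subseteq B_0\subseteq B$ are intermediate fields, then $AB_0$ and $A_0B$ are linearly disjoint over $A_0B_0$. In particular, $AB_0\cap A_0B=A_0B_0$.
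\end{enumerate}
\end{fact}

Part (ii) is the tower property of linear disjointness, applied once on each side. The next lemma is a form of the existence of fields of definition.

\begin{lem}\label{L:least}
Let $A,B\subseteq R$ be fields linearly disjoint over $k$, and let $t$ be a tuple in $AB$. Among the fields $F$ with $k\subseteq F\subseteq A$ and $t\in FB$ there is a least one, and it is finitely generated over $k$.
\end{lem}

\begin{proof}
Taking composita, we may assume that $t$ is a single element. Let $(b_i)$ be a basis of $B$ over $k$. It is linearly independent over $A$. Hence, for $k\subseteq F\subseteq A$, we have $t\in FB$ if and only if the family formed by all the $b_i$ and all the $tb_i$ is linearly dependent over $F$. Choose a minimal subfamily $c_0,\dots,c_r$ that is dependent over $A$. Then $c_0=e_1c_1+\dots+e_rc_r$ for unique $e_j\in A$, and $E=k(e_1,\dots,e_r)$ satisfies $t\in EB$.

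Suppose that $t\in FB$. The $c_j$ lie in $FB$, which is linearly disjoint from $A$ over $F$, so they are dependent over $F$. By uniqueness the $e_j$ lie in $F$. Thus $E\subseteq F$.
\end{proof}

\section{Morley sequences in \texorpdfstring{$G^{00}$}{G00}}\label{S:Morley}

\emph{For the rest of the paper, $G$ is a definably compact definably connected group of dimension $n$ definable in $R$, and $p$ is a type as in Fact~\ref{F:type}.}

Choose a small field $k_0$ over which $G$ is defined, and $g_1,g_2\in G$ with $\dim(g_1,g_2/k_0)=2n$. These are needed only in Claim~\ref{C:minpoly}. Fix a small real closed field $k\subseteq R$ containing $k_0(g_1,g_2)$, large enough that $p$ is finitely satisfiable in $k$ and $G^{00}$ is type-definable over $k$. Let $P\subseteq G^{00}$ be the set of realizations of the restriction $p|k$.

We write $L(a)$ for the definable closure of $k(a)$. If $\tp(a/k)=\tp(b/k)$, then $f(a)\mapsto f(b)$, for $k$-definable functions $f$, is a $k$-isomorphism from $L(a)$ onto $L(b)$.

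\begin{dfn}
A \emph{Morley sequence} is a sequence $(a_1,\dots,a_r)$ in which each $a_i$ realizes $p|k(a_1,\dots,a_{i-1})$.
\end{dfn}

By saturation there are Morley sequences of every finite length.

\begin{lem}\label{L:Morley}
Let $(a_1,\dots,a_r)$ be a Morley sequence.
\begin{enumerate}[(i)]
\item Its type over $k$ depends only on $r$.
\item Its dimension over $k$ is $rn$. If $\bar a,\bar b,\bar c$ are disjoint subsequences, possibly empty, then $L(\bar a,\bar c)$ and $L(\bar b,\bar c)$ are linearly disjoint over $L(\bar c)$.
\item Deleting a term, or replacing two consecutive terms $a_i,a_{i+1}$ by their product $a_ia_{i+1}$, gives a Morley sequence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $p$ is finitely satisfiable in $k$, whether a formula $\varphi(x,b)$ belongs to $p$ depends only on $\tp(b/k)$. Now use induction on $r$.

(ii) By Fact~\ref{F:type}(i), each term has dimension $n$ over $k$ and the preceding terms. The second assertion follows by Fact~\ref{F:ld}(i).

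(iii) Deletion is clear. Since $a_i\in G^{00}$ we have $a_ip=p$, so $a_ia_{i+1}$ realizes $p|k(a_1,\dots,a_i)$. Each later term realizes $p$ over a set whose definable closure contains its new predecessors.
\end{proof}

\section{A birational group law for definably compact groups}\label{S:law}

\begin{prop}\label{P:law}
There are a connected algebraic group $H$ over $k$ of dimension $n$ and a $k$-definable map $\beta\colon G\to H(R)$ such that
\begin{enumerate}[(i)]
\item $\beta$ is injective on $P$, and $\dim(\beta(a)/k)=n$ for $a\in P$,
\item $\beta(ab)=\beta(a)\beta(b)$ for every Morley sequence $(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x,y,z)$ be a Morley sequence and put $w=xyz$, so that $w\in P$. The coordinates of $w$ are algebraic over the field $K=L(y)L(x,z)$. Let $t\in K$ be the tuple of all coefficients of their monic minimal polynomials over $K$.

\begin{claim}\label{C:minpoly}
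$L(t)=L(w)$.
\end{claim}

\begin{proof}
The triples
\[
s=(x,\ y,\ z)\qquad\text{and}\qquad s'=(xg_1,\ g_1^{-1}yg_2,\ g_2^{-1}z)
\]
both lie in $K$ and both have product $w$. So $w$ is algebraic over each of the subfields $k_0(s)$ and $k_0(s')$ of $K$. A minimal polynomial over $K$ divides the minimal polynomial over a subfield, and therefore $t$ is also algebraic over each of $k_0(s)$ and $k_0(s')$.

Put $\delta=\dim(t/k_0)$. Over $k_0$, the pair $(s,s')$ is interdefinable with $(x,y,z,g_1,g_2)$, which has dimension $5n$. Hence
\[
5n\le\delta+\dim(s/k_0(t))+\dim(s'/k_0(t))\le\delta+2(3n-\delta),
\]
that is, $\delta\le n$. But $w$ is algebraic over $k_0(t)$ and $\dim(w/k_0)=n$. So $t$ and $w$ are interalgebraic over $k_0$.
\end{proof}

Thus $t=f(w)$ for a $k$-definable map $f$. Apply Lemma~\ref{L:least} to $t$, with $A=L(y)$ and $B=L(x,z)$. The least field has the form $k(\alpha(y))$ for a tuple $\alpha$ of $k$-definable functions. For $a\in P$ put $E_a=k(\alpha(a))$. By Lemma~\ref{L:Morley}(i), the following holds for \emph{every} Morley sequence $(x,y,z)$:
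\begin{equation}\label{E:least}
E_y\text{ is the least field $F$ with }k\subseteq F\subseteq L(y)\text{ and }f(xyz)\in F\,L(x,z).
\end{equation}
Since $w$ is algebraic over $k(t)\subseteq E_yL(x,z)$, the element $y=x^{-1}wz^{-1}$ is algebraic over $k(\alpha(y),x,z)$. As $\dim(y/k(x,z))=n$, this forces $\dim(\alpha(y)/k)=n$. Therefore
\begin{equation}\label{E:inter}
L(\alpha(a))=L(a)\quad\text{for all }a\in P.
\end{equation}

\begin{claim}\label{C:rational}
$E_{ab}\subseteq E_aE_b$ for every Morley sequence $(a,b)$.
\end{claim}

\begin{proof}
By Lemma~\ref{L:Morley} it is enough to treat the middle pair of a Morley sequence $(x,a,b,z)$, and then
\[
(x,a,bz),\qquad(xa,b,z),\qquad(x,ab,z)
\]
are Morley sequences with the same product. Put $\tau=f(xabz)$ and $B=L(x,z)$. Applying \eqref{E:least} to the first two sequences, we get
\[
\tau\in E_a\,L(x,b,z)\ \cap\ E_b\,L(x,a,z)=E_aE_bB.
\]
The equality is Fact~\ref{F:ld}(ii) for the fields $L(x,a,z)$ and $L(x,b,z)$, which are linearly disjoint over $B$, and their subfields $E_aB$ and $E_bB$.

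The fields $L(a,b)$ and $B$ are linearly disjoint over $k$. By Lemma~\ref{L:least} there is a least field $F$ with $k\subseteq F\subseteq L(a,b)$ and $\tau\in FB$, and we have just shown that $F\subseteq E_aE_b$. Now apply \eqref{E:least} to the third sequence. It gives $\tau\in E_{ab}B$, so $F\subseteq E_{ab}\subseteq L(ab)$, and then $F=E_{ab}$ by the minimality of $E_{ab}$.
\end{proof}

Let $V$ be the affine variety over $k$ with generic point $\alpha(a)$, for $a\in P$. It is geometrically irreducible by Fact~\ref{F:ld}(i). By \eqref{E:inter} it has dimension $n$, and $\alpha$ takes Morley sequences of length $r$ to generic points of $V^r$ over $k$. Claim~\ref{C:rational} gives a rational map $m\colon V\times V\dashrightarrow V$ over $k$ such that
\begin{equation}\label{E:m}
m(\alpha(a),\alpha(b))=\alpha(ab)
\end{equation}
for one Morley sequence $(a,b)$, and hence for all of them.

\begin{claim}\label{C:Weil}
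The map $m$ satisfies the hypotheses of Fact~\ref{F:Weil}.
\end{claim}

\begin{proof}
Let $(a_1,a_2,a_3)$ be a Morley sequence and $v_i=\alpha(a_i)$. By \eqref{E:m} and Lemma~\ref{L:Morley}(iii), both sides of the associative law equal $\alpha(a_1a_2a_3)$.

Since $a_2\in L(a_1,a_1a_2)$, the degree $d=[k(v_1,v_2):k(v_1,m(v_1,v_2))]$ is finite by \eqref{E:inter}. This means that for every generic point $v$ of $V$ over $k$, the rational map $\lambda_v=m(v,\cdot)\colon V\dashrightarrow V$ is dominant of degree $d$. The degree is unchanged by extension of the ground field, so we may regard all these maps over $R(\sqrt{-1})$. Associativity says that
\[
\lambda_{m(v_1,v_2)}=\lambda_{v_1}\circ\lambda_{v_2},
\]
and $m(v_1,v_2)=\alpha(a_1a_2)$ is generic. So $d=d^2$, and $d=1$. The same argument with the maps $m(\cdot,v)$ gives $k(v_1,v_2)=k(m(v_1,v_2),v_2)$.
\end{proof}

Take $H$ and $\iota$ from Fact~\ref{F:Weil}; then $\dim H=\dim V=n$. Let $\beta=\iota\circ\alpha$ wherever this is defined, and let $\beta$ be $1$ on the rest of $G$. This is a $k$-definable map into $H(R)$. For $a\in P$ the point $\alpha(a)\in V(R)$ is generic, so $\iota$ is defined there, and (ii) follows from \eqref{E:m}. Since $\iota$ is birational, \eqref{E:inter} gives $L(\beta(a))=L(a)$. So $\dim(\beta(a)/k)=n$, and some $k$-definable map $\gamma$ satisfies $\gamma(\beta(a))=a$. The last equation holds throughout $P$, because $p|k$ is a complete type. This proves (i), and with it Proposition~\ref{P:law}.
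\end{proof}

\section{A local homomorphism from a neighborhood of \texorpdfstring{$G^{00}$}{G00} to the \texorpdfstring{$R$}{R}-points of an algebraic group}\label{S:main}

It remains to extend $\beta$ from $P$ to $G^{00}$, and from there to a definable set.

\begin{thm}\label{T:main}
Suppose that $G$ is a group definable in $R$ which is definably compact and definably connected. Then one can find
\begin{enumerate}[(i)]
\item a connected $R$-algebraic group $H$ with $\dim G=\dim H(R)=\dim H$,
\item a definable open set $X$ with $G^{00}\subseteq X\subseteq G$,
\item a definable homeomorphism $\phi$ from $X$ onto an open subset of $H(R)$ such that both $\phi$ and $\phi^{-1}$ are local homomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ and $\beta$ be as in Proposition~\ref{P:law}. For $a\in P$ we have
\[
n=\dim(\beta(a)/k)\le\dim H(R)\le\dim H=n,
\]
which gives (i).

\begin{claim}\label{C:hom}
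There is an injective homomorphism $G^{00}\to H(R)$ which agrees with $\beta$ on $P$ and whose graph $\Gamma$ is type-definable over $k$.
\end{claim}

\begin{proof}
Put
\[
\Gamma=\{(g,h)\in G^{00}\times H(R):\text{ the formula }\beta(gx)=h\beta(x)\text{ belongs to }p(x)\}.
\]
Let $(g,h),(g',h')\in\Gamma$, and let $x$ realize $p|k(g,h,g',h')$. By Fact~\ref{F:type}(iii), so do $g'x$ and $g^{-1}x$. Hence $\beta(gg'x)=hh'\beta(x)$ and $\beta(x)=h\beta(g^{-1}x)$, and $\Gamma$ is a subgroup. Since $x,gx\in P$ and $\beta$ is injective on $P$, we have $g=1$ if and only if $h=1$. So $\Gamma$ is the graph of an injective homomorphism defined on a subgroup of $G^{00}$.

By Proposition~\ref{P:law}(ii), $(a,\beta(a))\in\Gamma$ for all $a\in P$. Therefore $\Gamma$ contains
\[
\Gamma'=\{(ab^{-1},\ \beta(a)\beta(b)^{-1}):a,b\in P\}.
\]
Every $g\in G^{00}$ has the form $ab^{-1}$ with $a,b\in P$: take $b$ realizing $p|k(g)$ and $a=gb$. So $\Gamma'$ projects onto $G^{00}$, and hence $\Gamma=\Gamma'$. Being the image of $P\times P$ under a $k$-definable map, $\Gamma'$ is type-definable over $k$.
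\end{proof}

By saturation, some $k$-definable subset of $G\times H(R)$ containing $\Gamma$ is still the graph of an injective map. Call this map $\phi\colon Y\to H(R)$, where $G^{00}\subseteq Y\subseteq G$. Let $Y_0$ be the definable set of points at which $\phi$ is a local homeomorphism, that is, which have a neighborhood open in $G$ that $\phi$ maps homeomorphically onto an open subset of $H(R)$.

Fix $a\in P$. The points $a$ and $\phi(a)=\beta(a)$ are generic over $k$ in $G$ and $H(R)$ respectively. Applying Fact~\ref{F:cont} to $\phi$ and to $\phi^{-1}$, we see that $a\in Y_0$. By the same fact and saturation, $P$ is a neighborhood of $a$, so the subgroup $G^{00}$ is open. As $\phi$ is a homomorphism on this open subgroup, translating from $a$ shows that $G^{00}\subseteq Y_0$.

By saturation again, there is a definable set $X$ with $G^{00}\subseteq X\subseteq Y_0$ such that
\begin{equation}\label{E:mult}
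xy\in Y\quad\text{and}\quad\phi(xy)=\phi(x)\phi(y)\qquad\text{for all }x,y\in X.
\end{equation}
Since $G^{00}$ is open, we may replace $X$ by its interior. Then $\phi|_X$ is injective, continuous and open, and it is a local homomorphism by \eqref{E:mult}. Finally, suppose that $\phi(x)\phi(y)=\phi(z)$ with $x,y,z\in X$. Then $\phi(xy)=\phi(z)$ by \eqref{E:mult}, so $xy=z$ because $\phi$ is injective on $Y$. Thus $(\phi|_X)^{-1}$ is a local homomorphism as well.
\end{proof}

\begin{rem}
The hypotheses on $G$ enter only through Fact~\ref{F:type}. The conclusion of Theorem~\ref{T:main} therefore holds for any group definable in $R$ that carries a type with the properties listed there.
\end{rem}

\end{document}
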